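\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\lt}{\underline{\chi}}
\newcommand{\ut}{\overline{\chi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Bounds for the critical hyper-type in the difference Picard theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let three values of a meromorphic function $f:\C^n\to\P^1$ have forward invariant pre-images under the translation $z\mapsto z+c$. We show that $f$ has period $c$ whenever $|c|\liminf_{r\to\infty}r^{-1}\log T(r,f)<0.508$. The function $\exp(2^z)$ suggests that the best constant is $\log 2$. We disprove this by constructing a non-periodic function with $T(r,f)=O(15^{r/(4|c|)})$, so the best constant lies between $0.508$ and $0.678$. For $q\geq4$ values it is at least $\log(q-3)$ and strictly less than $\log(q-1)$. If two of three pre-images are completely invariant, then $\log 2$ is the exact constant for the corresponding upper limit.
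\end{abstract}

\section{Introduction}

The aim of this paper is to find out how much growth the difference Picard theorem can tolerate. Korhonen \cite{K} proved that a meromorphic function $f:\C^n\to\P^1$ of hyper-order less than $2/3$ has period $c$ if three of its values have forward invariant pre-images under $\tau(z)=z+c$. The theorem breaks down only when the Nevanlinna characteristic $T(r,f)$ grows exponentially. We therefore use the lower and upper hyper-types
\begin{equation*}
\lt(f)=\liminf_{r\to\infty}\frac{\log^+ T(r,f)}{r},\qquad
\ut(f)=\limsup_{r\to\infty}\frac{\log^+ T(r,f)}{r},
\end{equation*}
both of which vanish for functions of hyper-order less than one.

There are three main results. First, the theorem holds whenever $|c|\lt(f)<0.508$, with a larger constant if more values are invariant. Second, the standard non-periodic example $\exp(\exp z)$ is not extremal for any number of values. Third, that example is extremal for three values if two of the pre-images are invariant in both directions.

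These results are stated in Section~\ref{picardsec}. Section~\ref{smtsec} presents our main tool, a form of the second main theorem which compares $f$ with an average of its translates. The averaging measure is constructed in Section~\ref{jensensec}, and the inequality is proved in Section~\ref{smtproof}. Sections~\ref{mainproof}, \ref{exproof} and \ref{polyaproof} contain the proofs of the three main results.

\section{A difference Picard theorem for functions of hyper-order one}\label{picardsec}

Write $f=[g_0:g_1]$ with relatively prime entire functions $g_0,g_1$, and for $a=[a^0:a^1]\in\P^1$ put $F_a=a^1g_0-a^0g_1$. The pre-image of $a$ is \emph{forward invariant} under $\tau$ if $F_a(z+c)$ is an entire multiple of $F_a(z)$. This means that $\tau(f^{-1}(a))\subset f^{-1}(a)$ with multiplicities counted, as in \cite{K}. The pre-image is \emph{completely invariant} if it is forward invariant under both $\tau$ and $\tau^{-1}$. An omitted value has both properties.

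In one variable the difference Picard theorem goes back to Halburd and Korhonen \cite{HK} for finite order, and to Halburd, Korhonen and Tohge \cite{HKT} for hyper-order less than one. Cao and Korhonen \cite{CK} reached hyper-order less than one in $\C^n$. The proofs rest on the estimate
\begin{equation}\label{logdiff}
m\left(r,\frac{f(z+c)}{f(z)}\right)=o(T(r,f))
\end{equation}
outside an exceptional set. Zheng and Korhonen \cite{ZK} proved \eqref{logdiff} in the plane under the condition $\lt(f)=0$. Cao and Xu \cite{CX} proved it in $\C^n$ under the condition $\ut(f)=0$, and noted that the Picard theorem extends accordingly. These are the weakest hypotheses that we know of in the literature. The estimate \eqref{logdiff} itself cannot be taken further, since it fails for $\exp(e^{\varepsilon z})$ for every $\varepsilon>0$.

Let $\kappa=\max_{t>0}t/\cosh t=0.66274\ldots$, and for $q\geq3$ put
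\begin{equation*}
\gamma_q=\log\max\{1+\kappa(q-2),\,q-3\}.
\end{equation*}
Thus $\gamma_3=0.5084\ldots$.

\begin{theorem}\label{main}
Let $c\in\C^n\setminus\{0\}$, and let $f:\C^n\to\P^1$ be a meromorphic function for which $q\geq3$ distinct values have forward invariant pre-images under $\tau(z)=z+c$. If
\begin{equation}\label{hyp}
|c|\,\lt(f)<\gamma_q,
\end{equation}
then $f$ has period $c$. For $n\geq2$ the conclusion remains valid if \eqref{hyp} is assumed only for the functions $\zeta\mapsto f(w+\zeta c/|c|)$, where $w$ runs over a set of positive measure in the hyperplane $c^\perp$.
\end{theorem}

The known obstruction is the function $f(z)=\exp(\exp z)$ with $c=\log(q-1)$, see \cite{HKT,K}. It omits $0$ and $\infty$, the $(q-2)$th roots of unity have forward invariant pre-images, and $|c|\lt(f)=|c|\ut(f)=\log(q-1)$. It is natural to expect that $\gamma_q$ can be replaced by $\log(q-1)$. This is false for every $q$.

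\begin{theorem}\label{example}
Let $c\in\C^n\setminus\{0\}$, and let $a_1,\ldots,a_q\in\P^1$ be distinct, $q\geq3$. There is a meromorphic function $f:\C^n\to\P^1$ which does not have period $c$, for which $a_1,\ldots,a_q$ have forward invariant pre-images under $\tau(z)=z+c$, and which satisfies
\begin{equation*}
|c|\,\ut(f)<\log(q-1).
\end{equation*}
If $q=3$, then $f$ can be chosen so that $T(r,f)=O(15^{r/(4|c|)})$.
\end{theorem}

If $\gamma_q^*$ denotes the best constant in \eqref{hyp}, the two theorems give
\begin{equation*}
0.508<\gamma_3^*\leq\tfrac14\log15<0.678<\log2,\qquad \gamma_q\leq\gamma_q^*<\log(q-1).
\end{equation*}
In particular $\gamma_q^*=\log q+O(1/q)$. We have not determined $\gamma_q^*$ exactly, and we do not know whether $\log2$ is the right constant for entire functions and $q=3$. It is the right constant in the following case, which includes functions with two omitted values. For a related result on functions of finite order, see \cite{HKLR}.

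\begin{theorem}\label{sharp}
Let $c\in\C^n\setminus\{0\}$, and let $f:\C^n\to\P^1$ be meromorphic. Suppose that three distinct values have forward invariant pre-images under $\tau(z)=z+c$, and that two of these pre-images are completely invariant. If $|c|\ut(f)<\log2$, then $f$ has period $c$. The constant $\log2$ cannot be increased.
\end{theorem}

\section{Second main theorem for translates}\label{smtsec}

In this section $n=1$ and $\tau(z)=z+1$. We use the standard notation of Nevanlinna theory \cite{H}. For $f=[g_0:g_1]$ put
\begin{equation*}
U=\tfrac12\log(|g_0|^2+|g_1|^2),\qquad \mu=\tfrac1{2\pi}\Delta U,\qquad A(r)=\mu(\{|z|<r\}).
\end{equation*}
The Ahlfors--Shimizu characteristic of the translate $f(z+\zeta)$ is
\begin{equation}\label{AS}
T_\zeta(r)=\int\log^+\frac{r}{|z-\zeta|}\,d\mu(z)
=\int_0^{2\pi}U(\zeta+re^{i\theta})\,\frac{d\theta}{2\pi}-U(\zeta).
\end{equation}
We write $T(r)=T_0(r)=\int_0^rA(t)\,dt/t$, so that $T(r)=T(r,f)+O(1)$. If $f$ is not constant, then comparison of discs gives
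\begin{equation}\label{crude}
A(r)\leq(r+1)T(r+1),\qquad T_\zeta(r)\leq(1+o(1))T(r+S),
\end{equation}
the latter uniformly for $|\zeta|\leq S$ as $r\to\infty$.

A \emph{Jensen measure} is a compactly supported probability measure $P$ on $\C$ such that $u(0)\leq\int u\,dP$ for every subharmonic function $u$. We denote by $\tau_*P$ the translate of $P$ by $1$, and by
\begin{equation*}
\nu_P=|\tau_*P-P|
\end{equation*}
the total variation measure of the difference.

\begin{theorem}\label{smt}
Let $f$ be meromorphic in $\C$ with $f(z+1)\not\equiv f(z)$, and let $q\geq3$ distinct values of $f$ have forward invariant pre-images under $\tau$. Let $P$ be a Jensen measure with bounded density, and let $\nu_P$ be supported in $|\zeta|\leq S$. Then
\begin{equation}\label{smteq}
(q-2)T(r)\leq\int T_\zeta(r)\,d\nu_P(\zeta)+O\big(\log r+\log^+T(r+S+1)\big)
\end{equation}
as $r\to\infty$, without an exceptional set.
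\end{theorem}

No growth condition is imposed here. If $P$ is shrunk to the point mass at the origin, the main terms become $(q-2)T\leq T_0+T_1$. This is the count used in Nevanlinna's five values theorem. It accounts for the term $q-3$ in $\gamma_q$, and says nothing for $q=3$. The gain comes from spreading $P$ out, which makes the total mass of $\nu_P$ small.

The proof uses the Casorati determinant as in \cite{HKT}, and the Wronskian as in Cartan's proof of the second main theorem \cite{C}. Working with pointwise inequalities between subharmonic functions is in the spirit of Eremenko and Sodin \cite{ES}.

\section{Estimates for Jensen measures}\label{jensensec}

We write $\zeta=x+iy$, $\xi=\xi_1+i\xi_2$ and $\langle\xi,\zeta\rangle=\xi_1x+\xi_2y$.

\begin{lemma}\label{jensen}
Let $\sigma>0$ and $\eta>0$. There is a Jensen measure $P$ with bounded density such that
\begin{equation*}
\int e^{\langle\xi,\zeta\rangle}\,d\nu_P(\zeta)\leq\min\left\{\frac{e^\sigma-1}{\kappa},\,e^\sigma+1\right\}+\eta
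\qquad\text{for all }|\xi|\leq\sigma.
\end{equation*}
\end{lemma}

\begin{proof}
Convolving a Jensen measure with the normalized area measure of the disc $|\zeta|<\delta$ produces a Jensen measure with bounded density, and increases the integral by a factor of at most $e^{\sigma\delta}$. We may therefore ignore the condition on the density. The point mass at $0$ then gives the bound $e^\sigma+1$.

For the other bound, let $t_0=1.1996\ldots$ be the positive root of $t\tanh t=1$, so that $\kappa=t_0/\cosh t_0$. Put $R=t_0/\sigma$ and $\omega=\pi/(2R)$. Let $P^0$ be the probability measure on the strip $\Sigma=\{|x|<R\}$ with density
\begin{equation*}
\rho(y)=\frac{\omega^2}{2\pi\cosh^2\omega y}.
\end{equation*}
The measure $\tau_*P^0-P^0$ has density $\rho(y)\big(\mathbf 1_{[R,R+1]}(x)-\mathbf 1_{[-R,-R+1]}(x)\big)$. Since $\int_{\mathbb R}e^{st}\cosh^{-2}t\,dt=\pi s/\sin(\pi s/2)$ for $|s|<2$, it follows that
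\begin{equation}\label{laplace}
\int e^{\langle\xi,\zeta\rangle}\,d\nu_{P^0}(\zeta)\leq
\frac{e^{\xi_1}-1}{\xi_1}\cdot\frac{\cosh a}{R}\cdot\frac{b}{\sin b},
\qquad a=R|\xi_1|,\quad b=R|\xi_2|.
\end{equation}
Here $a^2+b^2\leq t_0^2<3/2$. By concavity, $\tanh t\geq t/t_0^2$ on $[0,t_0]$, and so
\begin{equation*}
\log\frac{\cosh t_0}{\cosh a}\geq\frac{t_0^2-a^2}{2t_0^2}\geq\frac{b^2}{3}
\geq-\log\left(1-\frac{b^2}{6}\right)\geq\log\frac{b}{\sin b}.
\end{equation*}
Hence the right side of \eqref{laplace} is at most $(e^\sigma-1)\cosh t_0/(\sigma R)=(e^\sigma-1)/\kappa$.

It remains to find Jensen measures $P^\varepsilon$ such that
\begin{equation}\label{approx}
\int e^{\sigma|\zeta|}\,d|P^\varepsilon-P^0|(\zeta)\to0\qquad\text{as }\varepsilon\to0.
\end{equation}
The function
\begin{equation*}
G(\zeta)=\frac1{2\pi}\log\frac{\cosh\omega y}{|\sin\omega\zeta|}
=-\frac1{4\pi}\log\left(1-\frac{\cos^2\omega x}{\cosh^2\omega y}\right)
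\end{equation*}
satisfies $\Delta G=P^0-\delta_0$ in $\Sigma$. For $0<\varepsilon<1$ the domain
\begin{equation*}
\Omega_\varepsilon=\{\zeta\in\Sigma:\cos\omega x>\varepsilon\cosh\omega y\}
\end{equation*}
is bounded, has smooth boundary, and is of the form $\{G>G_\varepsilon\}$ for a constant $G_\varepsilon$. Let $P^\varepsilon$ be the sum of the restriction of $P^0$ to $\Omega_\varepsilon$ and the measure $|\nabla G|\,ds$ on $\partial\Omega_\varepsilon$. For smooth $u$, Green's formula gives
\begin{equation*}
\int u\,dP^\varepsilon-u(0)=\int_{\Omega_\varepsilon}(G-G_\varepsilon)\Delta u\,dx\,dy,
\end{equation*}
so $P^\varepsilon$ is a Jensen measure.

The mass of $P^\varepsilon$ on $\partial\Omega_\varepsilon$ equals $P^0(\Sigma\setminus\Omega_\varepsilon)$. This is $O(\varepsilon)$, because the section of $\Sigma\setminus\Omega_\varepsilon$ at height $y$ has length $O(\varepsilon\cosh\omega y)$. On $\partial\Omega_\varepsilon$ we have $\omega|y|\leq\log(2/\varepsilon)$, and so $e^{\sigma|\zeta|}=O(\varepsilon^{-\sigma/\omega})$ there. Since $\sigma/\omega=2t_0/\pi<1$, the contribution of $\partial\Omega_\varepsilon$ to \eqref{approx} tends to zero. The contribution of $P^0$ on $\Sigma\setminus\Omega_\varepsilon$ tends to zero by dominated convergence.
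\end{proof}

\section{Proof of Theorem \ref{smt}}\label{smtproof}

Let $F_1,\ldots,F_q$ be the functions $F_a$ belonging to the given values, normalized so that $\log|F_j|\leq U$. Any two of them span the same space as $g_0,g_1$. Hence
\begin{equation}\label{two}
U\leq\max\{\log|F_i|,\log|F_j|\}+C\qquad(i\neq j).
\end{equation}
Throughout this proof $C$ denotes constants independent of $z$. The functions $\alpha_j(z)=F_j(z+1)/F_j(z)$ are entire by hypothesis. Neither of the determinants
\begin{equation*}
D=g_0(z)g_1(z+1)-g_1(z)g_0(z+1),\qquad W=g_0g_1'-g_1g_0'
\end{equation*}
vanishes identically, and for $i\neq j$ there are constants $c_{ij}\neq0$ such that
\begin{equation}\label{dets}
c_{ij}D=F_iF_j(\alpha_j-\alpha_i),\qquad
c_{ij}W=F_iF_j\left(\frac{F_j'}{F_j}-\frac{F_i'}{F_i}\right).
\end{equation}
No two of the $F_j$ have a common zero, so $E=D/(F_1\cdots F_q)$ is entire, and
\begin{equation*}
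c_{ij}E\prod_{k\neq i,j}F_k=\alpha_j-\alpha_i.
\end{equation*}
At a given point, choose $i$ so that $|F_i|$ is smallest. By \eqref{two} we obtain
\begin{equation}\label{lower}
\log|E|+(q-2)U\leq\max_j\log|\alpha_j|+C.
\end{equation}
The second identity in \eqref{dets} gives, for every $j$,
\begin{equation}\label{wr}
-\log|F_j|\leq U-\log|W|+B+C,\qquad
B:=\sum_{i\neq k}\log^+\left|\frac{(F_k/F_i)'}{F_k/F_i}\right|.
\end{equation}

Let $\tau_*P-P=\nu^+-\nu^-$ be the Jordan decomposition. Since $\log|\alpha_j|$ is subharmonic,
\begin{equation*}
\log|\alpha_j(z)|\leq\int\log|\alpha_j(z+\zeta)|\,dP(\zeta)
=\int\log|F_j(z+\zeta)|\,d(\nu^+-\nu^-)(\zeta).
\end{equation*}
We estimate the integral against $\nu^+$ by $\log|F_j|\leq U$, and the integral against $\nu^-$ by \eqref{wr}. The resulting bound does not depend on $j$, so \eqref{lower} yields
\begin{equation}\label{point}
V(z)+(q-2)U(z)\leq\int U(z+\zeta)\,d\nu_P(\zeta)+\int B(z+\zeta)\,d\nu^-(\zeta)+C,
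\end{equation}
where
\begin{equation*}
V(z)=\log|E(z)|+\int\log|W(z+\zeta)|\,d\nu^-(\zeta).
\end{equation*}

Now average \eqref{point} over $|z|=r$. The function $V$ is subharmonic and not identically $-\infty$, so its means are bounded below for $r\geq1$. By \eqref{AS}, the terms containing $U$ give the main terms of \eqref{smteq} up to a constant. Since $\nu^-$ has bounded density, the term containing $B$ contributes at most
\begin{equation*}
\frac Cr\iint_{r-S\leq|z|\leq r+S}B\,dx\,dy\leq C\sup_{|t-r|\leq S}\int_0^{2\pi}B(te^{i\theta})\,d\theta.
\end{equation*}
The lemma on the logarithmic derivative \cite[Lemma 2.3]{H} shows that
\begin{equation*}
m(t,g'/g)=O(\log t+\log^+T(t+1,g))
\end{equation*}
for any non-constant meromorphic function $g$ and all large $t$. Each $F_k/F_i$ is a M\"obius transform of $f$, and \eqref{smteq} follows. \qed

\section{Proof of Theorem \ref{main}}\label{mainproof}

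We first convert \eqref{smteq} into a lower bound for the growth.

\begin{lemma}\label{growth}
Let $f$ and $P$ be as in Theorem~\ref{smt}, and let $\sigma>0$. If
\begin{equation*}
\theta:=\frac1{q-2}\max_{|\xi|\leq\sigma}\int e^{\langle\xi,\zeta\rangle}\,d\nu_P(\zeta)<1,
\end{equation*}
then $\lt(f)\geq\sigma$.
\end{lemma}

\begin{proof}
A non-constant rational function omits at most one value, and a non-empty finite set is not forward invariant. So $f$ is transcendental, and $\log r=o(T(r))$. Put $\nu=\nu_P/(q-2)$. By Theorem~\ref{smt}, for each $\eta>0$ there is an $r_0$ such that
\begin{equation}\label{eta}
T(r)\leq\int T_\zeta(r)\,d\nu(\zeta)+\eta\,T(r+S+1)\qquad(r\geq r_0).
\end{equation}
Since $\nu(\C)\leq\theta$, it follows from \eqref{crude} and \eqref{eta} that $T(r)\leq\frac12(1+\theta)T(r+S+1)$ for large $r$. Hence $\ell:=\lt(f)>0$.

Suppose that $\ell<\sigma$. Fix $\delta\in(0,\ell/4)$ so that $\theta':=\theta e^{\delta S}<1$, and for $0<\varepsilon<1$ put
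\begin{equation*}
\psi(r)=\big(e^{(\ell-\delta)r}+\varepsilon e^{(\ell+\delta)r}\big)^{-1},\qquad \phi(r)=(r\psi'(r))'.
\end{equation*}
Then $|(\log\psi)'+\ell|\leq\delta$ and $-\delta^2\leq(\log\psi)''\leq0$. It follows that $\frac14\ell^2r\psi\leq\phi\leq2\ell^2r\psi$ for $r\geq5/\ell$, and so
\begin{equation}\label{phi}
0<\phi(r)\leq C_1\phi(r+S+1)\qquad(r\geq5/\ell),
\end{equation}
where $C_1$ does not depend on $\varepsilon$. For $z\neq0$ and $|\zeta|\leq S$ we have $|z|-|z-\zeta|\leq\langle z/|z|,\zeta\rangle$, and hence $\psi(|z-\zeta|)\leq\psi(|z|)\exp(\langle\ell z/|z|,\zeta\rangle+\delta S)$. Therefore
\begin{equation}\label{contract}
\int\psi(|z-\zeta|)\,d\nu(\zeta)\leq\theta'\psi(|z|).
\end{equation}
Fubini's theorem and integration by parts in \eqref{AS} give
\begin{equation}\label{parts}
\int_0^RT_\zeta\,\phi\,dr=\int_{|z-\zeta|<R}\psi(|z-\zeta|)\,d\mu(z)
+R\psi'(R)T_\zeta(R)-\psi(R)\,\mu(\{|z-\zeta|<R\}).
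\end{equation}
The last two terms are non-positive.

Put $J(R)=\int_{|z|<R}\psi(|z|)\,d\mu(z)$, and choose $R_k\to\infty$ such that $T(R_k+S+2)\leq e^{(\ell+\delta/2)R_k}$. For fixed $\varepsilon$ we have $\psi(R)=O(e^{-(\ell+\delta)R})$. So \eqref{crude} and \eqref{parts} show that, as $k\to\infty$,
\begin{equation*}
\int_0^{R_k}T\phi\,dr=J(R_k)+o(1),\qquad J(R_k+S+1)=J(R_k)+o(1).
\end{equation*}
Take $\eta=(1-\theta')/(2C_1)$ and $r_0\geq5/\ell$ in \eqref{eta}, multiply by $\phi(r)$, and integrate over $[r_0,R_k]$. Using \eqref{phi}--\eqref{parts} we obtain
\begin{equation*}
J(R_k)\leq\theta'J(R_k+S)+\eta C_1J(R_k+S+1)+C_2+o(1)
=\tfrac12(1+\theta')J(R_k)+C_2+o(1).
\end{equation*}
The constant $C_2$ comes from integrals over $[0,r_0+S+1]$, and does not depend on $k$ or $\varepsilon$. Letting $k\to\infty$ and then $\varepsilon\to0$, we find that $\int e^{-(\ell-\delta)|z|}\,d\mu(z)<\infty$. Thus $A(r)$, and with it $T(r)$, is $O(e^{(\ell-\delta)r})$. This contradicts the definition of $\ell$.
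\end{proof}

The quantities $|c|\lt(f)$ and $|c|\ut(f)$ are unchanged by unitary changes of coordinates and by dilations. We may therefore assume from now on that $c=(1,0,\ldots,0)$. For $n\geq2$ and $w\in\C^{n-1}$ write $f_w(z_1)=f(z_1,w)$.

\begin{lemma}\label{lines}
Let $n\geq2$, and suppose that $f$ does not have period $c$. Then for almost every $w$ the function $f_w$ does not have period $1$, inherits the forward or complete invariance of any pre-image under $f$, and satisfies $\lt(f_w)\leq\lt(f)$ and $\ut(f_w)\leq\ut(f)$.
\end{lemma}

\begin{proof}
The set $\{g_0=g_1=0\}$ has dimension at most $n-2$, so its projection to the $w$-space has measure zero. For all other $w$ the restrictions of $g_0,g_1$ have no common zeros, and the invariance properties are inherited. The entire function $g_0(z)g_1(z+c)-g_1(z)g_0(z+c)$ is not identically zero, so for almost every $w$ it is not identically zero in $z_1$.

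The function $U=\frac12\log(|g_0|^2+|g_1|^2)$ is plurisubharmonic, and therefore $0\leq\Delta_{z_1}U\leq\Delta U$ as measures. The mass of $\Delta U$ in the ball $|z|<t$ is a constant multiple of $t^{2n-2}A_f(t)$, where $A_f$ is non-decreasing and $T(r,f)=\int_1^rA_f(t)\,dt/t+O(1)$. This mass is therefore $O(t^{2n-1}T(t+1,f))$. Let $A_w(r)$ be the function $A(r)$ belonging to $f_w$. For fixed $b>0$, Fubini's theorem gives
\begin{equation*}
\int_{|w|<b}A_w(k)\,dV(w)=O\big(k^{2n-1}T(k+b+1,f)\big)\qquad(k\to\infty).
\end{equation*}
Divide by $k^{2n+1}T(k+b+1,f)$ and sum over the large integers $k$. It follows that $A_w(k)=O(k^{2n+1}T(k+b+1,f))$ for almost every $w$ with $|w|<b$. For such $w$ we have $T(r,f_w)=O(r^{2n+2}T(r+b+2,f))$, which gives both inequalities.
\end{proof}

We can now prove Theorem~\ref{main}. Suppose that $f$ does not have period $c$, and first let $n=1$. If $0<\sigma<\gamma_q$, then $\min\{(e^\sigma-1)/\kappa,\,e^\sigma+1\}<q-2$. Lemmas~\ref{jensen} and \ref{growth} give $\lt(f)\geq\sigma$, and hence $\lt(f)\geq\gamma_q$. If $n\geq2$, this case and Lemma~\ref{lines} give
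\begin{equation*}
\gamma_q\leq\lt(f_w)\leq\lt(f)
\end{equation*}
for almost every $w$. Both assertions of the theorem follow. \qed

\section{Proof of Theorem \ref{example}}\label{exproof}

After a M\"obius transformation we may assume that $a_1=0$, $a_2=\infty$, and that no $a_j$ equals $1$. Put
\begin{equation*}
p=q-2,\qquad H(X,Y)=\prod_{j=3}^q(X-a_jY),\qquad C_0=\prod_{j=3}^q(1+|a_j|),\qquad \eta=\frac{1}{2^{p+2}C_0}.
\end{equation*}
We will take $f(z)=X(e^z)/Y(e^z)$, where the entire functions $X,Y$ satisfy
\begin{equation}\label{system}
X(e\zeta)=\alpha(\zeta)X(\zeta),\qquad Y(e\zeta)=\beta(\zeta)Y(\zeta),\qquad X(0)=Y(0)=1,
\end{equation}
and $\beta-\alpha=\eta\zeta H(X,Y)$. This relation requires one of the two multipliers to be about as large as $H(X,Y)$. The idea is to assign blocks of the Taylor series of $H(X,Y)$ alternately to $\alpha$ and to $\beta$. Then, part of the time, the large multiplier acts on the smaller of $X$ and $Y$.

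For a power series $F=\sum F_m\zeta^m$ and real $t$ put $\|F\|_t=\sum|F_m|e^{mt}$. This norm is submultiplicative. Let $\mathcal I_1\cup\mathcal I_2$ be a partition of $\{0,1,2,\ldots\}$, to be specified later, and put $\Pi_iF=\sum_{m\in\mathcal I_i}F_m\zeta^m$. Let $\mathcal B$ be the Banach space of series $h$ with
\begin{equation*}
h(0)=0,\qquad \|h\|_{\mathcal B}:=\sum|h_m|e^{m^2}<\infty.
\end{equation*}
Note that $\|h\|_t\leq e^{t^2/4}\|h\|_{\mathcal B}$. For $h\in\mathcal B$ we complete \eqref{system} by setting
\begin{equation}\label{mult}
\alpha=1+h-\eta\zeta\,\Pi_1H(X,Y),\qquad \beta=1+h+\eta\zeta\,\Pi_2H(X,Y).
\end{equation}
Comparison of coefficients gives
\begin{equation}\label{rec}
(e^m-1)X_m=\sum_{l=1}^m\alpha_lX_{m-l},\qquad (e^m-1)Y_m=\sum_{l=1}^m\beta_lY_{m-l}\qquad(m\geq1).
\end{equation}
The right sides involve only coefficients of $X,Y$ of degree less than $m$. Hence there is a unique formal solution, and $X_m,Y_m$ are polynomials in $h_1,\ldots,h_m$. We denote by $F^{[N]}$ the Taylor polynomial of $F$ of degree $N$.

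\begin{lemma}\label{exist}
If $t\leq0$ and $\|h\|_t\leq1/4$, then $\|X\|_t,\|Y\|_t\leq2$. For any real $t$ and any $M>0$, the norms $\|X\|_{t+1},\|Y\|_{t+1}$ are bounded uniformly on $\{h:\|h\|_t\leq M\}$. In particular, $X$ and $Y$ are entire, and depend continuously on $h\in\mathcal B$ in the topology of locally uniform convergence.
\end{lemma}

\begin{proof}
Let $t\leq0$ and $\|h\|_t\leq1/4$. If $\|X^{[N-1]}\|_t,\|Y^{[N-1]}\|_t\leq2$, then $\|\alpha^{[N]}-1\|_t\leq\frac14+\eta C_02^p=\frac12$. So \eqref{rec} gives $\|X^{[N]}\|_t\leq1+1/(e-1)<2$, and likewise for $Y$. The first assertion follows by induction.

If $\|h\|_t\leq M$, choose $k\in\N$ with $t-k\leq0$ and $Me^{-k}\leq1/4$. The first assertion applies at $t-k$. We then use \eqref{mult} and the inequalities $\|X\|_{s+1}\leq\|\alpha\|_s\|X\|_s$, $\|Y\|_{s+1}\leq\|\beta\|_s\|Y\|_s$ for $s=t-k,\ldots,t$. Continuity follows from these bounds and the continuity of each coefficient.
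\end{proof}

\begin{lemma}\label{coprime}
For a dense set of $h\in\mathcal B$, the functions $X$ and $Y$ have no common zeros.
\end{lemma}

\begin{proof}
Put $Z=XYH(X,Y)$, so that $Z(0)\neq0$. It is enough to arrange that $\alpha\beta$ and $Z$ have no common zeros. Indeed, if $X$ and $Y$ have a common zero, then there is a point $\zeta_1\neq0$ which is not a common zero, while $e\zeta_1$ is. At $\zeta_1$ we have $\alpha X=\beta Y=0$, so $\alpha\beta=0$, and hence $Z\neq0$. This forces $\alpha=\beta=0$ at $\zeta_1$, contrary to $\beta-\alpha=\eta\zeta H(X,Y)$.

Let $\mathcal O_t$ be the set of $h\in\mathcal B$ for which $\alpha\beta$ and $Z$ have no common zeros in the annulus $t\leq\log|\zeta|\leq t+\frac14$. It is open by Lemma~\ref{exist}. By Baire's theorem, applied with $t\in\frac14\Z$, it suffices to show that it is dense.

Given $h$, choose $t_1\in(t-\frac18,t)$ and $t_2\in(t+\frac14,t+\frac12)$ so that $Z$ has no zeros on the boundary of $\mathcal A=\{t_1<\log|\zeta|<t_2\}$. Replace $h$ by $h+\varepsilon\zeta^N$, where $|\varepsilon|\leq\varepsilon_N:=e^{-N(t-1/4)}$, and mark the resulting functions with the subscript $\varepsilon$. Since $\|\varepsilon\zeta^N\|_{t-1/4}\leq1$, Lemma~\ref{exist} bounds $\|X_\varepsilon\|_{t+3/4}$ and $\|Y_\varepsilon\|_{t+3/4}$ independently of $N$ and $\varepsilon$. The coefficients of degree less than $N$ are unchanged, so
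\begin{equation*}
\|X_\varepsilon-X\|_{t+1/2}+\|Y_\varepsilon-Y\|_{t+1/2}=O(e^{-N/4}).
\end{equation*}
For large $N$, therefore, no $Z_\varepsilon$ vanishes on $\partial\mathcal A$. Let $Q(\varepsilon)$ be the product of the values of $\alpha_\varepsilon\beta_\varepsilon$ at the zeros of $Z_\varepsilon$ in $\mathcal A$, counted with multiplicity. The power sums of these values are given by integrals over $\partial\mathcal A$, so $Q$ is holomorphic on the disc $|\varepsilon|\leq\varepsilon_N$.

If $|\varepsilon|=\varepsilon_N$, then $|\varepsilon\zeta^N|\geq e^{N/8}$ in $\mathcal A$, while all other terms of $\alpha_\varepsilon$ and $\beta_\varepsilon$ are bounded there independently of $N$. So for large $N$ we have $Q\neq0$ on this circle. Hence $Q$ has only finitely many zeros in the disc, and $h+\varepsilon\zeta^N\in\mathcal O_t$ for arbitrarily small $\varepsilon$.
\end{proof}

The next lemma reduces the growth estimate to finitely many inequalities.

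\begin{lemma}\label{table}
Let $L\in\N$, $\Lambda>1$ and $s>0$. Let $x_0,\ldots,x_L$ and $y_0,\ldots,y_L$ be positive numbers with $x_L\leq\Lambda y_0$ and $y_L\leq\Lambda x_0$. Put
\begin{equation*}
u_i=\max\{x_i,y_i\},\qquad w_i=\max\big\{pu_0+si,\ \Lambda(pu_0-s(L-i))\big\},
\end{equation*}
and suppose that
\begin{equation}\label{steps}
x_{i+1}>x_i+pu_i,\qquad y_{i+1}>y_i+w_i\qquad(0\leq i<L).
\end{equation}
Then the partition can be chosen so that, whenever $\|h\|_{\mathcal B}\leq1/4$, both $\log\|X\|_t$ and $\log\|Y\|_t$ are $O(\Lambda^{t/L})$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be the smallest difference between the two sides of an inequality in \eqref{steps}. Put $K_j=K\Lambda^j$, where $K$ is so large that $K\min\{x_0,y_0\}\geq\log2$ and
\begin{equation*}
1+e^{k^2/4}+e^k\leq e^{\delta K_j}\qquad\text{for all }j\geq0\text{ and }0\leq k<(j+1)L.
\end{equation*}
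Let $I_j=\{m\in\Z:sK_j\leq m<sK_{j+1}\}$. Let $\mathcal I_1$ be the union of the $I_j$ with $j\geq0$ even, and let $\mathcal I_2$ be its complement.

We claim that for all $N\geq0$ and all $k=jL+i$ with $j\geq0$ and $0\leq i<L$,
\begin{equation}\label{claim}
\log\|X^{[N]}\|_k\leq K_jx_i,\qquad \log\|Y^{[N]}\|_k\leq K_jy_i\qquad\text{if $j$ is even},
\end{equation}
and that the same holds with $X$ and $Y$ interchanged if $j$ is odd. This is clear for $N=0$. Assume it for $N-1$ and all $k$, and put $G=H(X^{[N-1]},Y^{[N-1]})$. Then
\begin{equation*}
\|G\|_{jL+i}\leq C_0e^{K_jpu_i}\qquad(j\geq0,\ 0\leq i<L).
\end{equation*}
Let $j$ be even. The set $\mathcal I_2$ does not meet $I_j$. Estimating separately the terms below and above $I_j$, we get
\begin{equation*}
\|\Pi_2G\|_{jL+i}\leq e^{sK_ji}\|G\|_{jL}+e^{-sK_{j+1}(L-i)}\|G\|_{(j+1)L}\leq2C_0e^{K_jw_i}.
\end{equation*}
Up to degree $N$, the series in \eqref{mult} do not change if $H(X,Y)$ is replaced by $G$. Since $2\eta C_0\leq1$, the choice of $K$ gives, for $k=jL+i$,
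\begin{equation*}
\log\|\alpha^{[N]}\|_k\leq K_j(pu_i+\delta),\qquad \log\|\beta^{[N]}\|_k\leq K_j(w_i+\delta).
\end{equation*}
If $j$ is odd, then $\mathcal I_1$ does not meet $I_j$, and the same bounds hold with $\alpha$ and $\beta$ interchanged. By \eqref{system},
\begin{equation*}
\|X^{[N]}\|_{k+1}\leq\|\alpha^{[N]}\|_k\|X^{[N]}\|_k,\qquad
\|Y^{[N]}\|_{k+1}\leq\|\beta^{[N]}\|_k\|Y^{[N]}\|_k.
\end{equation*}
The claim for $N$ now follows by induction on $k$. The case $k=0$ is given by Lemma~\ref{exist}. Each step uses \eqref{steps}, and the step from $i=L-1$ to the next value of $j$ also uses $K_jx_L\leq K_{j+1}y_0$ and $K_jy_L\leq K_{j+1}x_0$. Letting $N\to\infty$ in \eqref{claim} proves the lemma.
\end{proof}

Suppose that numbers as in Lemma~\ref{table} are given. Fix the partition accordingly, and use Lemma~\ref{coprime} to choose $h$ with $\|h\|_{\mathcal B}\leq1/4$ for which $X$ and $Y$ have no common zeros. Put $f(z)=X(e^z)/Y(e^z)$. The pre-images of $0$ and $\infty$ are forward invariant under $z\mapsto z+1$ by \eqref{system}. For $j\geq3$,
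\begin{equation*}
(X-a_jY)(e\zeta)=\alpha\,(X-a_jY)-a_j\eta\zeta\,YH(X,Y),
\end{equation*}
where the right side is evaluated at $\zeta$. It is divisible by $X-a_jY$, so the pre-image of $a_j$ is forward invariant as well. Since $H(1,1)\neq0$, we have $\alpha\not\equiv\beta$, and so $f(z+1)\not\equiv f(z)$. Lemma~\ref{table} gives $T(r,f)=O(\Lambda^{r/L})$. For general $n$ and $c$, we compose $X(e^z)$ and $Y(e^z)$ with the linear form $\sum z_j\bar c_j/|c|^2$. The quotient has the same invariance properties, and its characteristic is $O(\Lambda^{r/(L|c|)})$.

It remains to exhibit the numbers. For $q=3$ take $L=4$, $\Lambda=15$, $s=72$, and
\begin{equation*}
\begin{array}{c|rrrrr}
i&0&1&2&3&4\\ \hline
x_i&70&171&373&748&1497\\
y_i&100&201&374&619&1040\\
w_i&100&172&244&420&
\end{array}
\end{equation*}
In each inequality \eqref{steps} the left side exceeds the right side by $1$. Also $x_4\leq1500=\Lambda y_0$ and $y_4\leq1050=\Lambda x_0$.

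For arbitrary $q\geq3$ put $d=q-1$, and take $L=6$, $\Lambda=d^6-1$, $s=p$, and
\begin{equation*}
x_i=d^i-\tfrac12\quad(0\leq i\leq3),\qquad x_i=d^{i-3}x_3\quad(3\leq i\leq6),\qquad y_i=1+\tfrac12p\,i(i+1).
\end{equation*}
Then $u_0=1$ and $w_i=p(i+1)$ for $0\leq i<6$, and $u_i\leq d^i$ for $i\leq2$. Moreover $y_3=6d-5\leq x_3$, $y_4\leq\frac53y_3$, $y_5\leq\frac52y_3$ and $y_6\leq\frac72y_3$. So $u_i=x_i$ for $i\geq3$, and $y_6\leq x_6/2$. It follows that \eqref{steps} holds with non-strict inequalities, and that
\begin{equation*}
x_6=d^6-\tfrac12d^3<\Lambda y_0,\qquad y_6<\Lambda x_0.
\end{equation*}
Adding $\varepsilon(2d)^i$ to $x_i$ and $y_i$ for $1\leq i\leq6$ makes \eqref{steps} strict, and preserves the last two inequalities if $\varepsilon>0$ is small. We obtain a function with
\begin{equation*}
|c|\ut(f)\leq\tfrac16\log(d^6-1)<\log(q-1),
\end{equation*}
which completes the proof. \qed

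\section{Proof of Theorem \ref{sharp}}\label{polyaproof}

We use P\'olya's theorem \cite{P}: an entire function $g$ which takes integer values at $0,1,2,\ldots$ and satisfies $\limsup_{r\to\infty}r^{-1}\log\max_{|z|=r}|g(z)|<\log2$ is a polynomial.

Suppose that $f$ satisfies the hypotheses but does not have period $c$. By Lemma~\ref{lines} we may assume that $n=1$ and $c=1$. If the third value is omitted, then all three pre-images are completely invariant, and by Picard's theorem we may relabel the values so that the third one is attained. After a M\"obius transformation, then, the pre-images of $0$ and $\infty$ are completely invariant, the pre-image of $1$ is forward invariant, and $f(z_0)=1$ for some $z_0$. Thus
\begin{equation*}
f(z+1)=e^{h(z)}f(z)
\end{equation*}
with $h$ entire, and $h(z_0+k)\in2\pi i\Z$ for $k=0,1,2,\ldots$.

By \eqref{crude} we have $T(r,e^h)=O(T(r+1,f))$. The Poisson formula and the Borel--Carath\'eodory inequality then give
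\begin{equation*}
\max_{|z|=r}|h(z)|=O\big(r^2\,T(r+3,f)\big).
\end{equation*}
P\'olya's theorem, applied to $h(z_0+z)/(2\pi i)$, shows that $h$ is a polynomial. Its degree $m$ is positive, since otherwise $e^h\equiv1$.

Every $1$-point of $f$ is a zero of $f(z+1)-f(z)=(e^h-1)f$ of at least the same multiplicity. So the counting functions of the $1$-points of $f(z)$, $f(z+1)$ and $f(z-1)$ are $O(r^m)$. Equivalently, $N(r,1/(f-b_j))=O(r^m)$ for the three distinct entire functions
\begin{equation*}
b_1=1,\qquad b_2=e^{-h(z)},\qquad b_3=e^{h(z-1)}.
\end{equation*}
Since also $T(r,b_j)=O(r^m)$, the zeros, poles and $1$-points of
\begin{equation*}
\Phi=\frac{(f-b_1)(b_3-b_2)}{(f-b_2)(b_3-b_1)}
=1+\frac{(f-b_3)(b_1-b_2)}{(f-b_2)(b_3-b_1)}
\end{equation*}
have counting functions $O(r^m)$. By Nevanlinna's second main theorem, $\Phi$ has finite order, and hence so does $f$. This contradicts Theorem~\ref{main}.

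The function $\exp(2^z)$, with $c=1$ and the values $0,\infty,1$, shows that $\log2$ cannot be increased. \qed

\end{document}
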